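# The Far Tail of the Relaxation-Time Distribution in Three-Dimensional Disordered Conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability $\mathcal P(t)$ that a three-dimensional conductor with Gaussian white-noise disorder traps an electron for an anomalously long time $t$. Both the nonlinear $\sigma$-model and the direct optimal fluctuation method give $-\ln\mathcal P\propto\ln^3t$. We prove that, for an open sample of fixed size, $-\ln\mathcal P(t)$ lies between two constant multiples of $\ln^3t/(\ln\ln t)^2$ at large $t$. The lower bound on $\mathcal P$ is uniform in the sample size and has a counterpart for wave function amplitudes in closed samples. Its leading term does not depend on the strength of disorder. All fluctuations of the potential are included, and no saddle-point approximation is made.

## I. Introduction.

Rare realizations of disorder give slowly decaying tails to the distributions of relaxation times and wave function amplitudes in a metal [1]. In three dimensions, most $\sigma$-model calculations lead to $-\ln\mathcal P\sim(p_Fl)^2\ln^3t$, where $p_F$ is the Fermi momentum and $l$ is the mean free path [2,3]. A log-normal form was proposed for the amplitudes in Ref. [4]. Smolyarenko and Altshuler [5] optimized the potential directly, assuming spherical symmetry, and found the much larger probability

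$$\mathcal P(t)\sim\exp(-\kappa\,p_Fl\,\ln^3t),\qquad \kappa\approx3\times10^{-3}.\tag{1}$$

Spherical symmetry is not optimal. Karpov [6] showed that toroidal fluctuations can be more probable than spherical ones. Apalkov, Raikh and Shapiro [7] developed this idea in two dimensions, where rings have an action proportional to $p_Fl\ln t$. They also pointed out that the rest of the disorder scatters the electron out of the ring, so that the saddle-point weight must be multiplied by the probability that this scattering is suppressed. They estimated this factor for $\ln t\ll p_Fl$, where it is a correction.

We borrow both ideas, the ring and the need to suppress scattering. To our knowledge the resulting probability has not been determined in three dimensions at large $t$, and no upper bound over all shapes of the potential has been available. We obtain bounds from both sides that have the same order in $t$. They show that Eq. (1) is not the asymptote for any $\kappa>0$.

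Section II states the results, and Section III proves them. Section IV compares them with earlier work, and Section V lists what remains open. Two auxiliary calculations are placed in the Appendices.

## II. Asymptotes of the Distribution Functions.

We choose units in which

$$H=-\nabla^2+U,\qquad\langle U(x)U(x')\rangle=\delta(x-x'),\qquad E=p_F^2 .$$

The Born mean free path is then $l=4\pi$, and we assume $p_F\ge1$. The sample is a cube of side $L\ge4$ with hard walls, centered at the origin. It is opened by an absorbing contact $-i\Gamma(x)$, where $\Gamma=\Gamma_0>0$ within unit distance of the walls and $\Gamma=0$ elsewhere.

The dimensionless relaxation time at the Fermi energy and its distribution are

$$\mathcal T=E\,\|(H-i\Gamma-E)^{-1}\|,\qquad\mathcal P(t)=\mathrm{Prob}(\mathcal T\ge t).$$

A resonance at $E-i\gamma$ gives $\mathcal T\ge E/\gamma$. Conversely, if $\mathcal T\ge t$, some state stays within distance $sE/t$ of stationary evolution for all times $s\ge 0$. Put

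$$S(t)=\frac{\ln^3t}{(\ln\ln t)^2}.$$

The results are as follows, with $C,c,t_0$ absolute positive constants.

**(a)** For all $t\ge t_0$ and all $p_F,L,\Gamma_0$,

$$\ln\mathcal P(t)\ge-C\left[S(t)+p_F\ln^{7/4}t\right].\tag{2}$$

**(b)** For fixed $p_F,L,\Gamma_0$ and all sufficiently large $t$,

$$\ln\mathcal P(t)\le-\frac cL\,S(t).\tag{3}$$

**(c)** Consider a closed sample ($\Gamma=0$) of volume $V$ and a uniformly chosen point $x$ in it. Let $\mathcal P_\psi(t)$ be the probability that some normalized eigenfunction with energy within $1/V$ of $E$ has $V\psi^2(x)\ge t$. For fixed $p_F$ and large $V$,

$$\ln\mathcal P_\psi(t)\ge-C\,S(V)\qquad(t\le V/20).\tag{4}$$

In particular, $\ln\mathcal P_\psi(t)\ge-C'\alpha^{-3}S(t)$ for $t=V^\alpha$ with $0<\alpha<1$.

The following estimate explains the form of $S$, although it is not part of the proof. A thin ring of radius $R$ can hold a state of angular momentum $m$ at an action of about $m^2/R$. Outside the ring the state falls off as $r^{-m}$, so that decay out to a radius $r_*$ gives $\ln t\sim m\ln(r_*/R)$. The remaining disorder couples this state to about $m^2$ lower partial waves. Each coupling must accidentally be as small as a power of $1/t$, which costs $m^2\ln t$ in total. The ratio $r_*/R$ can be made a power of $m$ before the action of the ring becomes important. Hence $m\sim\ln t/\ln\ln t$, and $m^2\ln t\sim S(t)$.

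## III. Derivation of the Bounds.

Below, $C$ and $c$ change from line to line, $\|\cdot\|$ is the $L^2$ norm, and $H^1$ is the usual Sobolev space.

### A. The white-noise Hamiltonian.

As usual, $H$ is the limit of Hamiltonians with smoothed noise after a divergent shift of the energy has been subtracted. We use the following known facts.

**(i) Quadratic form** [8–10]. For almost every realization $\xi$ of the noise there are a function $X=X_1+X'$ and a bounded vector field $b$ such that $H$ has form domain $e^XH^1_0$. For the potential $U=\xi+h$ with $h\in L^2$, the form of $H-E$ between $e^Xv$ and $e^Xw$ is

$$q(v,w)=\int\left[e^{2X}\nabla v\cdot\nabla w+b\cdot\nabla(vw)+e^{2X}(h-E)vw\right].\tag{5}$$

The field $X_1$ is Gaussian, with covariance $-|x-x'|/8\pi$ plus a smooth function. The fields $X_1$ and $X'$ have Hölder exponents $\frac12-\epsilon$ and $1-\epsilon$, respectively, and we take $\epsilon=1/100$. The references write the second term of Eq. (5) as a distribution of regularity above $-1$, which is a divergence of a bounded field. The construction is local: near the origin, $X$ and $b$ can be built from the noise in the central cube of side 4.

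**(ii) Gaussian inequalities.** The Cameron–Martin formula and the Schwarz inequality give, for any event $\mathcal A$,

$$\mathrm{Prob}(\xi+h\in\mathcal A)\le e^{\|h\|^2/2}\,\mathrm{Prob}(\mathcal A)^{1/2}.\tag{6}$$

Borell's inequality [11] states that if $\mathrm{Prob}(\mathcal G)\ge\frac12$, then $U=\xi+h$ with $\xi\in\mathcal G$ and $\|h\|\le h_0$, except with probability at most $e^{-h_0^2/2}$.

**(iii) Level counting.** The mean number of levels below $\lambda\ge1$ in a closed cube is at most $CV\lambda^{3/2}$. This follows by Dirichlet bracketing from the existence and Weyl asymptotics of the integrated density of states [9].

Equation (5) is a standard elliptic form, so the interior energy (Caccioppoli) and Hölder estimates apply to it [12]. For a smooth cutoff $\chi$,

$$q(\chi v,w)-q(v,\chi w)=\int e^{2X}\nabla\chi\cdot(v\nabla w-w\nabla v).\tag{7}$$

We next write Eq. (5) in a form in which the noise is weak. Let $k(x)$ be a large local wave number with $|\nabla k|\le k^2$. Let $X_<(x)$ be a smooth average of $X$ over the ball of radius $1/k(x)$ about $x$. Define

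$$X_>=X-X_<,\qquad \omega=e^{2X_>},\qquad Du=(\nabla u,ku).$$

Substituting $v=e^{-X_<}u$ and $w=e^{-X_<}u'$ gives

$$q=\int\left[\nabla u\cdot\nabla u'+Du\cdot a\,Du'+\omega(h-E)uu'\right],\tag{8}$$

where $a=a_1+a_2$ is a symmetric $4\times4$ matrix field. The part $a_1$ is linear in $X_1$ and comes from $2X_{1>}\nabla u\cdot\nabla u'-\nabla X_{1<}\cdot\nabla(uu')$. The Hölder bounds give

$$|a_1|\le Ck^{-1/2+\epsilon},\qquad|a_2|\le Ck^{-1+2\epsilon}.\tag{9}$$

Each entry of $a_1(x)$ is an integral of $X_1$ against a measure of zero total mass and bounded variation, supported within $1/k(x)$ of $x$. Therefore

$$\langle|a_1(x)|^2\rangle\le\frac C{k(x)},\qquad|\langle a_1(x)a_1(x')\rangle|\le\frac C{k(x)k(x')|x-x'|}.\tag{10}$$

The second inequality holds when $|x-x'|\ge2/k(x)+2/k(x')$.

### B. The lower bound.

We fix a typical $\xi$ and construct many corrections $y$ for which $\xi+U_0+y$ traps an electron. We then bound the volume that these corrections occupy.

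#### 1. The trial state.

For a large integer $m$, put

$$r_*=\min(m^{-1/2},m^{1/2}/p_F),\qquad R=r_*m^{-1/4},\qquad k=\frac m{\sqrt{R^2+|x|^2}},$$

$$B=\{|x|<r_*\},\qquad J=m^3\ln m+R^{-1}m^2\ln m .$$

In $B$ we have $k\ge cm^{3/2}$ and $E\le2k^2/m$. Also $\int_Bk^3\le Cm^3\ln m$.

Appendix A constructs a potential $U_0$ formed by two rings of radius $R$, a real function $\psi_0$, and an envelope $W$. They and the residual $\varrho=(-\nabla^2+U_0)\psi_0$ have four properties.

1. $|U_0|\le Ck^2$, $\;|D\psi_0|\le CkW$, $\;|\nabla\ln W|\le Ck$, and $|\varrho|\le Ck^2W/m$.
2. $\|U_0\|^2+\|\varrho/W\|^2\le CR^{-1}m^2\ln m$.
3. $m^{-Cm}\le W\le1$ in $B$, $\;W\le(CR/|x|)^m$, and $W=1/e$ on the rings.
4. For each $\Lambda$ there is $\beta>0$ such that, for large $m$, $|\psi_0|\ge2\beta W$ on at least half of every ball of radius $1/(\Lambda k(x))$ about any point $x$.

For $h=U_0+y$, the form (8) is that of

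$$H_y=-\nabla^2+U_0+D^\dagger\tilde aD+\omega y .$$

Here $\tilde a$ is $a$ with $[(\omega-1)U_0-\omega E]/k^2$ added to its last diagonal entry. By Eqs. (9), (10) and Markov's inequality, with probability at least $3/4$ the local norms of $X$ and $b$ are bounded by an absolute constant and

$$\sup_B|\tilde a|=o(1),\qquad\int_Bk^4|\tilde a|^2\le CJ .\tag{11}$$

We fix such a realization $\xi$.

#### 2. A local resolvent.

Partition space into cubes of side comparable to $\sigma/k$, where $\sigma$ is a small constant. Call a cube *active* if it meets $B$ and $|\psi_0|\ge\beta W$ throughout it. The active cubes do not depend on $\xi$, and their number is $n\le Cm^3\ln m$.

Let $\Pi$ replace a function by its mean on each active cube and by zero elsewhere. Put $\Theta=\Lambda^2\Pi k^2\Pi$. Penalizing cell averages to obtain a local inverse is a device related to that of Ref. [13].

For small $\sigma$, property 4 and the Poincaré inequality on balls of radius $1/\Lambda k$ give

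$$\|\nabla u\|^2+\langle u,\Theta u\rangle\ge c\Lambda^2\|ku\|^2,\qquad u\in H_0^1(B).$$

Suppose that $\sup|y|/k^2=o(1)$ and that $(H_y+\Theta)u=D^\dagger F$. Following Combes and Thomas [14], test this equation with $e^{2\phi}u$, where $|\nabla\phi|\le Ck$. The terms containing $U_0$ and $\nabla\phi$, and the commutator of $e^\phi$ with $\Theta$, total at most $C(1+\Lambda^2\sigma)\|ke^\phi u\|^2$. Choosing first $\Lambda$ large and then $\sigma$ small, we obtain

$$\|e^\phi Du\|\le C\|e^\phi F\|,\tag{12}$$

with $C$ independent of $\sigma$. In particular, $H_y+\Theta$ is invertible.

We use the weights $e^\phi=k^s/W$ with $|s|\le2$. For these weights, Eq. (12) also holds in the local norm

$$\|f\|_*^2=\sup_xk(x)^3\int_{|x'-x|<1/k(x)}|f|^2 .$$

To see this, include in the weight a factor $k^{3/2}e^{-\mathrm{dist}(x,\cdot)}$, with the distance measured in the metric $k|dx|$. Balls in this metric have at most cubic volume growth, so the sum over unit balls converges.

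#### 3. Exact solutions.

Let $z$ be constant on each active cube and zero elsewhere. Give it coordinates $\hat z=z/(k^{3/2}W)$, with $k$ and $W$ evaluated at the centers of the cubes. For any $\hat z\in[-1,1]^n$, we seek $u\in H^1_0(B)$ and $y=\Pi y$ such that

$$(H_y+\Theta)u=z+y(\Pi-\omega)\psi_0-\varrho-D^\dagger\tilde aD\psi_0,\tag{13}$$

$$y\,\Pi\psi_0=\Theta u-z .\tag{14}$$

Together these equations imply $H_y(\psi_0+u)=0$ in $B$.

Given $y$, solve Eq. (13) for $u$ and define a new $y$ by Eq. (14). On active cubes,

$$|\Pi\psi_0|\ge c\beta W,\qquad |(\Pi-\omega)\psi_0|\le(C\sigma+o(1))W.$$

The Sobolev inequality also gives $|\Pi u|\le C\sigma^{-1/2}W\|Du/kW\|_*$. By Eq. (12), the resulting map has Lipschitz constant at most

$$C\Lambda^2\beta^{-1}\sigma^{-1/2}\,(\sigma+o(1))$$

in the norm $\sup|y|/k^2$. We fix $\sigma$ so that this is less than $1/2$. The image of $y=0$ has norm $o(1)$. Hence there is a fixed point $y(z)$, with $\sup|y|/k^2=o(1)$ and $\|Du/kW\|_*=o(1)$.

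Now apply Eq. (12) in $L^2$ with the weight $k/W$, and absorb the small term containing $y$. The result is

$$\|y(z)\|^2\le C\left(\int_Bk^3+\|\varrho/W\|^2+\int_Bk^4|\tilde a|^2\right)\le CJ .\tag{15}$$

Cut off $\psi_0+u$ between the radii $r_*/2$ and $r_*$, where $W\le(Cm^{-1/4})^m$. By Eq. (7), we obtain a normalized state $\psi=e^Xv$, supported in $B$, such that

$$|q(v,w)|\le m^{-m/5}R^{-2}\left(\|w\|_B+R\|\nabla w\|_B\right)\quad\text{for all }w.\tag{16}$$

Introduce the coordinates $\hat y=y/k^{3/2}$, in which $\sum\hat y^2$ is comparable to $\|y\|^2$. Equations (15) and (16) remain valid if each coordinate of $\hat y$ is changed by at most $\eta=m^{-m}$.

#### 4. The volume of the corrections.

Divide $\hat y$-space into boxes of side $\eta$. Let $\mathcal Y$ be the union of the boxes that contain some $y(z)$. We show that

$$\mathrm{vol}\,\mathcal Y\ge e^{-Cm^3\ln m}.\tag{17}$$

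Suppose $y=y(z)$ and $y(z')$ lie in the same box. Subtracting the two copies of Eqs. (13), (14) and using Eq. (12) gives

$$|M(z-z')|\le C\eta k^{3/2}W,\qquad M=1-\Theta(H_y+\Theta)^{-1},\tag{18}$$

where $M$ acts on the $n$-dimensional range of $\Pi$. This matrix may be nearly singular, so we modify it by a matrix of small rank.

We have $H_y\ge-\frac12\nabla^2-Q$, where $Q=|U_0|+2|y|+|\tilde a|k^2$ and $\|Q\|_B^2\le CJ$. Let $\Xi\ge0$ be the negative part of the Dirichlet operator $-\frac14\nabla^2-Q$ in $B$. The Cwikel–Lieb–Rozenblum bound [15] and Hölder's inequality give

$$\mathrm{rank}\,\Xi\le C\int_BQ^{3/2}\le C(r_*J)^{3/4}\le m^2 .$$

Let $H'=H_y+\Xi\ge-\frac14\nabla^2$, and define

$$M'=1-\Theta(H'+\Theta)^{-1}=(1+\Theta H'^{-1})^{-1}.$$

The eigenvalues of $\Theta H'^{-1}$ are nonnegative. Their sum is at most $4\,\mathrm{tr}\,\Theta(-\nabla^2)^{-1}\le Cn$, because each cube contributes a bounded Coulomb self-energy. Hence

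$$\det M'\ge e^{-\mathrm{tr}\,\Theta H'^{-1}}\ge e^{-Cn}.$$

In the coordinates $\hat z$, the difference $M'-M$ has rank at most $m^2$. Its norm is at most $m^{Cm}$, by property 3. Equation (18) therefore places all the vectors $M'(\hat z-\hat z')$ in a union of $(m^{Cm}/\eta)^{m^2}$ boxes of side $C\eta$.

It follows that the points $\hat z'$ mapped into any one box of $\hat y$-space occupy a volume of at most $\eta^ne^{Cm^3\ln m}$. Since $[-1,1]^n$ has volume $2^n$, at least $\eta^{-n}e^{-Cm^3\ln m}$ boxes are needed. This proves Eq. (17).

#### 5. The probability.

For $y\in\mathcal Y$, put $\varphi=(H-i\Gamma-E)^{-1}\psi$ and $w=e^{-X}\varphi$. The absorption vanishes near $B$, so $q(v,w)=\|\psi\|^2=1$. The interior energy estimate gives

$$\|w\|_B+R\|\nabla w\|_B\le Cm(\|\varphi\|+R^2).$$

Equation (16) then implies $\|\varphi\|\ge m^{m/6}R^2$. Since $p_FR\ge m^{-3/4}$, we obtain $\mathcal T\ge m^{m/7}$.

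Choose the least $m$ with $m^{m/7}\ge t$. Integrate Eq. (6), with $h=U_0+y$, over the ball $\sum\hat y^2\le CJ$. This ball has volume at most $(CJ/n)^{n/2}\le e^{C'J}$. Fubini's theorem and Eq. (17) give

$$\tfrac34e^{-Cm^3\ln m}\le e^{CJ}\,\mathcal P(t)^{1/2}.$$

Finally, $m\le C\ln t/\ln\ln t$ and $J\le2m^3\ln m+p_Fm^{7/4}\ln m$. This proves Eq. (2).

#### 6. Closed samples.

Choose the least $m$ with $m^{m/7}\ge V^4$. Add to the potential a constant $s\in[0,V^{-2}]$ on the unit ball $B_1$. The preceding resolvent estimate shows that there is a level within $V^{-4}$ of $E+s$ for every $s$.

By (iii), at most $Vm^C$ levels lie below $E+1$, simultaneously for all $y\in\mathcal Y$, except on a set of $\xi$ of probability $1/4$. We discard this set.

The slope $E_\alpha'(s)$ of a level is the weight of its eigenfunction in $B_1$. Thus $E+s-E_\alpha(s)$ is nondecreasing. A given level can therefore lie within $V^{-4}$ of $E+s$ while having slope at most $1/2$ only for a set of $s$ of measure at most $4V^{-4}$. Summing over the levels, we find that for at least half of the values of $s$ an eigenfunction near $E$ has half its weight in $B_1$.

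By the interior estimates, this eigenfunction is bounded by $m^C$ on $B_1$. Hence $\psi^2\ge1/20$ on a set of volume at least $m^{-C}$. Averaging Eq. (6) over $y$ and $s$ proves Eq. (4). The extra factor $m^{-C}/V$ from the choice of $x$ is negligible.

### C. The upper bound.

We show that the potential in a very small ball must be tuned in about $m^2$ directions. The potential outside that ball can compensate for only a small fraction of them.

Now $L,E,\Gamma_0$ are fixed, and constants may depend on them unless stated otherwise. Put

$$N=\tfrac13\ln t,\quad m=\Big\lceil\frac N{599\ln N}\Big\rceil,\quad m'=\lfloor m/2\rfloor,\quad K=m'^2,$$

$$\delta=N^{-630},\qquad r_j=2Le^{-j},\qquad\tau_j=m+\lceil Ne^{-j/2}/60\rceil .$$

Let $j_*$ be the first index with $r_j\le N^{-30}$. The numerical values are chosen so that, for large $N$,

$$2\sum_{j<j_*}\tau_j\le0.19N,\qquad\Big(\frac{2\delta}{r_{j_*}}\Big)^m\le e^{-N},\qquad\Big(\frac{r_{j_*-1}}\delta\Big)^{m'}\le e^{0.51N}.\tag{19}$$

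#### 1. Reduction to a real trapped state.

Suppose $U=\xi+h$, where the norms in (i) are bounded and $\|h\|\le3N^{3/2}$. If $\mathcal T\ge t$, some normalized $\psi$ satisfies $\|(H-i\Gamma-E)\psi\|\le E/t$. Taking the imaginary part of the expectation value gives $\int\Gamma|\psi|^2\le E/t$.

Replace $\psi$ by its larger real or imaginary part, and cut it off inside the contact layer. Equation (7) and the interior estimates give a real function $v$ such that

$$|q(v,w)|\le e^{-N}\|w\|_{H^1},\qquad\|v\|_{H^1}\le N^C.\tag{20}$$

Near the non-absorbing region, $v=e^{-X}\psi$ has $C^{1/3}$ norm at most $CN^8$. Indeed, $h$ is a small perturbation on balls of radius $N^{-4}$. Consequently $|\psi(x_0)|\ge c$ at some point $x_0$ of a fixed grid of spacing $\delta$ in that region, and $v$ is constant up to $o(1)$ on the ball $B_\delta$ of radius $\delta$ about $x_0$.

There are $N^C$ grid points. We fix one and write $r=|x-x_0|$.

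#### 2. A weighted estimate up to finite rank.

Let $\|v\|_\tau=\|r^\tau v\|+\|r^\tau\nabla v\|$, evaluated on the shell $\delta\le r\le r_{j-1}$. We claim that there is an event $\mathcal G(x_0)$ of probability at least $1/2$, on which the norms in (i) are bounded, with the following property.

For $\xi\in\mathcal G(x_0)$, $\|h\|\le h_0$ and each $0\le j<j_*$,

$$\|v\|_{\tau_j}\le N^C\sup_w\frac{|q(v,w)|}{\|w\|_{-\tau_j}}\tag{21}$$

holds for all $v$ supported in the shell that satisfy $d_j$ linear conditions. Moreover,

$$d\equiv\sum_jd_j\le C_0Lh_0^2/N+2N^{39/20},\tag{22}$$

where $C_0$ is absolute.

Equation (21) is a Carleman estimate with the classical weight $r^\tau$ [16]. To prove it, write $\tau=\tau_j$ and use Eq. (8) with $k=\tau/r$. Substitute

$$s=\ln r,\qquad u=r^{-1/2-\tau}f,\qquad u'=r^{-1/2+\tau}f'.$$

Regard the shell as part of a cylinder with spherical cross-section, periodic in $s$ with period $C\ln N$. The free form becomes $\lambda^2-(\partial_s-\tau)^2$, where $\lambda=\ell+\frac12$ and $\ell$ is the angular momentum. At frequency $\nu$ its modulus is

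$$T=\left[(\lambda+\tau)^2+\nu^2\right]^{1/2}\left[(\lambda-\tau)^2+\nu^2\right]^{1/2}\ge\tau/2 .$$

Counting modes gives the diagonal of the spectral projector:

$$1_{T\le\mu}(x,x)\le C\mu^2/\tau .\tag{23}$$

Multiply the full form by $T^{-1/2}$ on both sides. The free part becomes unitary. It is enough to show that the remainder is the sum of an operator of norm at most $1/2$ and one of rank $d_j$. The $T$-norm and the $H^1$ norm differ only by powers of $N$, so Eq. (21) then follows on the kernel of the finite-rank part.

*The potential.* On the cylinder it is $Y=r^2\omega(h-E)$, with $\int Y^2\le C\int r(h-E)^2d^3x$. We use Rumin's argument [17]. Suppose $f_1,\dots,f_p$ are orthonormal in the form $T$ and satisfy $\langle f_i,|Y|f_i\rangle\ge1/8$. Put $\rho=\sum|f_i|^2$. Bessel's inequality and Eq. (23) give $\sum_i|1_{T\le\mu}f_i|^2\le C\mu/\tau$. Therefore

$$p=\int\!\!\int_0^\infty\sum_i|1_{T>\mu}f_i|^2\,d\mu\ge\int\!\!\int_0^\infty\left(\sqrt\rho-\sqrt{C\mu/\tau}\right)_+^2d\mu\ge c\tau\int\rho^2 .$$

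Since also $p\le8\int|Y|\rho$, we get $p\le C\int Y^2/\tau$. Thus the potential has norm at most $1/8$, apart from rank $Cr_{j-1}\|h-E\|^2/\tau_j$. These constants are absolute. Summing over $j$ gives the first term of Eq. (22), with a negligible contribution from $E$.

*The noise.* Let $\Pi_0,\Pi_1,\Pi_2$ project on the ranges

$$T\le\tau^{5/4},\qquad\tau^{5/4}<T\le\tau^{15/8},\qquad T>\tau^{15/8}.$$

Blocks containing $\Pi_0$ have rank at most $C\tau^{3/2}\ln N$. Write $D_\pm$ for the two transformed copies of $D$. Then

$$\|D_\pm T^{-1/2}\Pi_1\|\le C\tau^{3/8},\qquad\|D_\pm T^{-1/2}\Pi_2\|\le C\tau^{1/16}.$$

By Eq. (9), every remaining block has norm $o(1)$, except possibly the block of $a_1$ between $\Pi_1$ and $\Pi_1$.

The mean squared Hilbert–Schmidt norm of that block is at most

$$C\iint|\langle a_1(x)a_1(x')\rangle|\,|G_+(x,x')|\,|G_-(x,x')|,\qquad G_\pm=D_\pm\Pi_1T^{-1}D_\pm^\dagger .$$

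By homogeneity of the cylinder and Eq. (23),

$$|G_\pm|\le C\tau^{23/8},\qquad\int|G_\pm|^2dx'\le C\tau^3\ln\tau .$$

Split the integral at cylinder distance $\tau^{-15/16}$. By Eq. (10), the covariance is at most $C/\tau$ at shorter distances and $C\tau^{-17/16}$ at longer ones. The two regions contribute at most $C\tau^{31/16}$ and $C\tau^{31/16}\ln\tau$ per unit volume.

The number of singular values above $1/8$ is at most 64 times the squared Hilbert–Schmidt norm. Summing over $j$ and using Markov's inequality, this number is at most $N^{39/20}$ with probability tending to one. This proves Eqs. (21) and (22).

#### 3. Propagating smallness inward.

Suppose that $\|v\|_{H^1}\le N^C$, and that $|q(v,w)|\le N^Ce^{-N}\|w\|_{H^1}$ for all $w$ vanishing on $B_\delta$. Let $\chi_j$ be a cutoff supported in $\delta\le r\le r_{j-1}$ and equal to one for $2\delta\le r\le r_j$. Suppose also that each $\chi_jv$ satisfies the conditions required in Eq. (21). These are $d$ linear conditions on $v$.

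Put $\alpha_j=\|v\|_{H^1(r>r_j)}$, so that $\alpha_0=0$. Applying Eqs. (7) and (21) to $\chi_jv$ gives

$$r_{j+1}^{\tau_j}\|v\|_{H^1(r_{j+1}<r<r_j)}\le N^C\left[r_{j-1}^{\tau_j}(\alpha_j+e^{-N})+(2\delta)^{\tau_j}\right].$$

By Eq. (19), $\alpha_{j+1}\le N^Ce^{2\tau_j}(\alpha_j+e^{-N})$. Iterating over the $O(\ln N)$ shells yields

$$\alpha_{j_*}\le e^{-4N/5}.\tag{24}$$

Only the potential outside $B_\delta$ has entered this argument.

#### 4. Counting the conditions.

Take $h_0^2=c_1KN/L$, with an absolute $c_1$ so small that Eq. (22) gives $d\le K/16$. By Borell's inequality, except with probability $N^Ce^{-h_0^2/2}$, every grid point $x_0$ admits a decomposition $U=\xi+h$ with $\xi\in\mathcal G(x_0)$ and $\|h\|\le h_0$.

Let $\mathcal K$ be the $K$-dimensional space of harmonic polynomials of degree less than $m'$, restricted to $B_\delta$. Write $U=U^\perp+y$, where $y$ is a standard Gaussian vector in $\mathcal K$, independent of $U^\perp$. We may assume $\|y\|\le N^{3/2}$, since the opposite event has probability at most $e^{-N^3/4}$.

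Fix $U^\perp$. Consider all such $y$ for which the decomposition exists and there is a trapped state with $|\psi(x_0)|\ge c$. Use the decomposition at one of these values for all of them, absorbing the differences of $y$ into $h$. Then $X$, $b$, and the form $q$ outside $B_\delta$ are common to all, and $\|h\|\le3N^{3/2}$.

The $d$ conditions of the preceding step define a subspace of $H^1$ of codimension at most $d$. Project each trapped state $v$ on its orthogonal complement, and sort the projections into cells of diameter $e^{-N}$. At most $e^{2dN}$ cells are needed. Nets are used similarly for small singular values of random matrices [18].

If the states $v,v'$ for $y,y'$ belong to the same cell, Eq. (24) implies

$$\|v-v'\|_{H^1(r>r_{j_*})}\le2e^{-4N/5}.\tag{25}$$

Let $P=y-y'$. Appendix B gives a solution $w$ of the equation with potential $U^\perp+y$ in the ball $r<r_{j_*-1}$, such that

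$$\|w-P\|_{B_\delta}=o(1)\|P\|_{B_\delta},\qquad\|w\|_{H^1}\le N^Ce^{0.51N}\|P\|_{B_\delta}.\tag{26}$$

Cut off $w$ between $r_{j_*}$ and $r_{j_*-1}$, and use it as a test function in Eq. (20) for both $v$ and $v'$. Subtracting, and using Eqs. (7) and (25), gives

$$\left|\int_{B_\delta}e^{2X}Pv'w\right|\le N^Ce^{-4N/5}\|w\|_{H^1}.$$

The left side is at least $c\|P\|_{B_\delta}^2$, because $e^{2X}v'$ is almost constant on $B_\delta$ and bounded away from zero. Hence $\|y-y'\|\le e^{-N/4}$.

Each cell therefore corresponds to a set of $y$ of Gaussian measure at most $e^{-KN/4}$. Adding all contributions,

$$\mathcal P(t)\le N^C\left[e^{-c_1KN/2L}+e^{-N^3/4}+e^{2dN-KN/4}\right].$$

Since $d\le K/16$ and $KN\ge cS(t)$ with an absolute $c$, this proves Eq. (3).

## IV. Discussion

### A. Comparison with the saddle-point results.

Equation (2) gives

$$0\le\frac{-\ln\mathcal P(t)}{p_Fl\,\ln^3t}\le C\left[\frac1{p_Fl\,(\ln\ln t)^2}+\frac1{\ln^{5/4}t}\right].$$

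The right side tends to zero uniformly in the disorder strength and the sample size. The failure of Eq. (1) therefore extends to the large samples considered in Ref. [5], and the same holds for the $(p_Fl)^2\ln^3t$ law. Equation (4) gives the corresponding conclusion for amplitudes $t=V^\alpha$.

Equation (3) limits what any other shape of fluctuation can achieve. In a fixed sample, the ultimate tail falls faster than $\exp(-\ln^\gamma t)$ for every $\gamma<3$. Power laws and log-normal laws can hold there only in intermediate ranges.

The action of our rings is $O(m^{11/4}\ln m)$ at fixed $p_F$, which is negligible compared with $S(t)$. The suppression of scattering, a correction in the regime of Ref. [7], thus supplies the leading exponent.

### B. Range of validity.

The results concern the white-noise model of Ref. [5] at large $t$. We have not optimized the constants, and the asymptotic regime may begin very late. The construction uses lengths down to $R/m$, which is of order $lm^{-7/4}$ at fixed $p_F$. It should not be applied to a material whose disorder is correlated over longer distances than this.

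The upper bound is proved for a fixed sample surrounded by a contact. It says nothing about $L\to\infty$ at fixed $t$, a limit that involves the question of localization itself.

## V. Conclusions and open questions.

For an open three-dimensional sample with white-noise disorder,

$$\frac cL\le\liminf_{t\to\infty}\frac{-\ln\mathcal P(t)}{\ln^3t/(\ln\ln t)^2}\le\limsup_{t\to\infty}\frac{-\ln\mathcal P(t)}{\ln^3t/(\ln\ln t)^2}\le C .$$

This determines the order of the far tail and replaces the $\ln^3t$ law.

We have not shown that the limit exists, or that the factor $1/L$ can be removed. For wave function amplitudes we have only the lower bound. The term $p_F\ln^{7/4}t$ in Eq. (2) is not claimed to be optimal, and the crossover to the toroidal saddle point at moderate $t$ remains to be found.

## Appendix A: The trial state.

Set $R=1$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Take two unit circles with centers $c_{1,2}=\pm3e_3$ and axes parallel to $e_1$ and $e_2$. Let $\rho_j$ and $\theta_j$ be the distance from the $j$th axis and the angle about it, and let $n_j=\nabla\rho_j$. Define

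$$\cosh d_j=\frac{1+|x-c_j|^2}{2\rho_j},\qquad g_j=\sqrt{1+m^2d_j^2},\qquad\psi_j=e^{-g_j}\cos m\theta_j,$$

$$\psi_0=\psi_1+\psi_2,\qquad W=\max_je^{-g_j}.$$

Two rings are needed because the field of one ring vanishes to order $m$ on its axis.

The function $d_j$ is the hyperbolic distance from the ring in a meridian half-plane. Thus $|\nabla d_j|=|\nabla\theta_j|=1/\rho_j$, and

$$\rho^2\nabla^2[f(d)\cos m\theta]=\left[f''+(\coth d+\rho\,\partial_\rho d)f'-m^2f\right]\cos m\theta .$$

For $f=e^{-g}$ we have $f''/f-m^2=-m^2(g^{-2}+g^{-3})$. It follows that $U_j=\nabla^2\psi_j/\psi_j$ satisfies

$$|U_j|\le C\rho_j^{-2}(m+m^2/g_j).$$

The tubes $d_j<1$ are disjoint. Put $U_0=U_j$ on $d_j<1/2$, and $U_0=0$ elsewhere.

Because the axes are skew, $\max_j\rho_j\ge c\langle x\rangle$. With $d=\min_jd_j$, this gives

$$\rho_j^{-1}\le Ce^{d_j-d}/\langle x\rangle,\qquad e^{-g_j}\le We^{1-m(d_j-d)}.$$

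Property 1 follows, together with $|\varrho|\le CmW/\langle x\rangle^2$. This bound and

$$\int_0^{1/2}(m+m^2/g)^2\,d\;\mathrm dd\le Cm^2\ln m$$

give property 2; restoring $R$ multiplies both squared norms by $1/R$. Property 3 follows from the formula for $\cosh d_j$.

For property 4, take any sequence $m\to\infty$ and any points $x_m$. Consider the functions

$$\zeta\mapsto\psi_0\big(x_m+\zeta/k(x_m)\big)/W(x_m).$$

It suffices to show that a subsequence converges locally uniformly to a nonzero real-analytic function, since such a function has a zero set of measure zero. This is immediate when only one ring contributes to the limit.

When both contribute, both $\rho_j$ are comparable to $\langle x_m\rangle$. The limit is then $\mathrm{Re}\sum_jA_je^{\gamma_j\cdot\zeta}$, with $A_j\ne0$ and

$$\gamma_j=\lim\,\langle x_m\rangle\nabla(-d_j+i\theta_j),\qquad \mathrm{Im}\,\gamma_j\neq0 .$$

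This can vanish identically only if $\gamma_1=\gamma_2$ or $\gamma_1=\bar\gamma_2$. There are two cases.

* If $x_m$ has a finite limit, the vectors $e_j\times n_j$ would have to be parallel, and hence both parallel to $e_3$. This requires both $x_3=3$ and $x_3=-3$.
* If $x_m\to\infty$, then $\nabla d_j\simeq2x/|x|^2-n_j/\rho_j$. Equality of the real parts forces $n_1=n_2=\pm e_3$ in the limit. The imaginary parts are then perpendicular.

Both cases are impossible, which proves property 4.

## Appendix B: Local solutions.

Let $\varpi=\min[1,(\delta/r)^{m'}]$ and $|||w|||=\|\varpi\nabla w\|+\|\varpi w/r\|$. Give a source $\nabla\cdot F+F_0/r$ the norm $\|\varpi F\|+\|\varpi F_0\|$.

In these norms, $-\nabla^2$ has a right inverse $G$ of norm at most $Cm$. To construct it, put $s=\ln(r/\delta)$ and $w=r^{-1/2}f$. Each partial wave is governed by $-\partial_s^2+\lambda^2$. Use the kernel $e^{-\lambda|s-s'|}/2\lambda$, except when $\lambda<m'$ and $s'>0$. In that case use $-\lambda^{-1}\sinh\lambda(s-s')$ for $s>s'$, and zero for $s<s'$.

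After multiplication by $\varpi(s)/\varpi(s')$, the kernel decays at rate at least $\lambda-m'$ for $\lambda>m'$, and at least $1/2$ for $\lambda<m'$. Including two derivatives and integrating gives the bound $Cm$.

Work in the ball of radius $r'=r_{j_*-1}\le eN^{-30}$, extending sources by zero. Divide Eq. (5) by $e^{2X(x_0)}$, so that the equation becomes $(-\nabla^2+Z)w=0$. The Hölder continuity of $X$ and the Sobolev inequality bound the norm of $Z$ by

$$Cr'^{1/3}+Cm^2\|h-E\|_{L^{3/2}}\le Cr'^{1/3}+Cm^2r'^{1/2}N^{3/2}\le CN^{-10}.$$

Hence $w=(1+GZ)^{-1}P$ is a solution, and $|||w-P|||\le CN^{-9}|||P|||$.

For a harmonic polynomial of degree less than $m'$, direct integration in each partial wave gives

$$|||P|||\le Cm^{3/2}\delta^{-1}\|P\|_{B_\delta}.$$

Finally, $\|w-P\|_{B_\delta}\le\delta\,|||w-P|||$, and $\varpi\ge e^{-0.51N}$ by Eq. (19). These bounds prove Eq. (26).
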